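\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fpdim}{FPdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the fiber product theorem\\ for condensable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Zheng proved that a fiber product of two condensable algebras is condensable, that every common subalgebra is such a fiber product, and that the associated defect between two gapped boundaries is closed when it is indecomposable. In this work, we give a short proof of their theorem in full generality. The first two assertions follow from a Nakayama lemma, which we prove by minimizing a ratio of Frobenius--Perron dimensions. This replaces both the solution of the Etingof--Ostrik conjecture and the theorem that exact algebras in fusion categories are separable. The third assertion follows from the non-degeneracy of the braiding and a dimension count.
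\end{abstract}

\tableofcontents

\section{Introduction}

The gapped boundaries of a 2+1D topological order $\m{C}$ are described by the fusion categories $\m{C}_A$, where $A$ is a Lagrangian algebra in $\m{C}$ \cite{KK12,Kon14}. Chatterjee and Wen \cite{CW23} attached a common subalgebra of $A$ and $B$ to a continuous transition between $\m{C}_A$ and $\m{C}_B$. Lin and Zheng \cite{LZ26} proposed that this subalgebra is a fiber product $A\times_M B$, where the algebra $M$ records a 0+1D defect between the two boundaries. Their proposal rests on the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LZ26}}]\label{main}
Let $A$ and $B$ be condensable algebras in a non-degenerate braided fusion category $\m{C}$.
\begin{enumerate}
\item[(1)] For any algebra $M\neq 0$ in $\m{C}$ and any algebra homomorphisms $f_A:A\to M$ and $f_B:B\to M$, the fiber product $A\times_M B$ is condensable.
\item[(2)] If $D$ is any common subalgebra of $A$ and $B$ and $M=A\otimes_D B$, then $D=A\times_M B$.
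\item[(3)] Suppose in (2) that $A$ and $B$ are Lagrangian and $M$ is indecomposable. Then there is an equivalence of closed fusion $\m{C}$-$\m{C}$ bimodules
$$
\Fun_{\m{C}_A|\m{C}_B}(\m{C}_M,\m{C}_M)\simeq\m{C}.
$$
\end{enumerate}
\end{theorem}

The condition $M\neq0$ is implicit in \cite{LZ26}, since $A\times_0B=A\oplus B$ is not connected.

The difficulty in (1) and (2) is to show that a subalgebra $D$ of a condensable algebra is separable. Davydov, Nikshych and Ostrik posed this as an open question \cite[Remark 3.4]{DNO13}, and Ostrik and Utiralova answered it \cite[Proposition 5.6, Remark 5.7]{OU26}. Their proof and that of \cite[Lemma 4.2]{LZ26} show that $D$ has no non-zero nilpotent ideal, and then apply two substantial theorems. The first says that such an algebra is exact. It is the solution of the Etingof--Ostrik conjecture by Coulembier, Stroi\'nski and Zorman \cite[Theorem 7.1]{CSZ25}, which goes through a correspondence between ideals of an algebra and stable ideals of its category of projective modules. The second says that exact algebras in fusion categories are separable in characteristic zero (see \cite{KZ17}).

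We use neither theorem. We prove a Nakayama lemma for connected algebras (Lemma~\ref{nakayama}). Applied to the $D$-module $A$, it produces a $D$-linear projection $A\to D$, and this projection carries separability from $A$ to $D$. Controlling projective objects by a Perron--Frobenius argument is an established idea. It appears in \cite{EO04,MM16,KMMZ19} and is one ingredient of \cite{CSZ25}, and Coulembier and Heng note that one may measure a module by the dimension of its underlying object \cite[Remark 3.13]{CH26}. Lemma~\ref{nakayama} is a small instance of this idea, and our point is that it suffices. The passage from it to separability has a counterpart in the work of Etingof and Snowden \cite{ES25}, who show that simple subalgebras of \'etale algebras in semisimple symmetric tensor categories are \'etale.

For (3), Lin and Zheng prove by graphical calculus that $M$ is separable, compute its left and right centers, deduce that $\m{C}_M$ is an invertible bimodule category, and apply a result of \cite{KZ18}. We need none of these steps. We show directly that $X\mapsto X\otimes-$ is fully faithful, because a non-zero morphism from $X\otimes-$ to the identity forces a simple object $X$ to be transparent. A dimension count then gives the equivalence. This is modeled on the standard proof that a non-degenerate braided fusion category is factorizable \cite[Proposition 8.20.12]{EGNO15}. A similar count occurs in \cite[Section 4.2]{LZ26}.

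In Section~\ref{sec:prelim}, we fix conventions and state the standard facts that we use. In Section~\ref{sec:sub}, we prove parts (1) and (2) of Theorem~\ref{main}. In Section~\ref{sec:defect}, we prove part (3).

\section{Preliminaries}\label{sec:prelim}

Throughout, $\m{C}$ is a braided fusion category over $\mathbb{C}$ with braiding $\beta_{X,Y}:X\otimes Y\to Y\otimes X$. We suppress associators and write $X^*$ for the left dual of $X$. An object $X$ is \textit{transparent} if $\beta_{X,Y}\circ\beta_{Y,X}=\id$ for all $Y$. The category $\m{C}$ is \textit{non-degenerate} if $\one$ is its only transparent simple object.

\subsection{Condensable algebras and modules}

We write $m_A$ and $u_A$ for the multiplication and unit of an algebra $A$. Homomorphisms and subalgebras are unital. The categories of right $A$-modules and of $A$-$B$ bimodules are denoted by $\m{C}_A$ and ${}_A\m{C}_B$, and the left and right actions on a module $P$ by $\lambda_P$ and $\rho_P$.

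\begin{definition}
An algebra $A$ is \textit{connected} if $\dim\Hom_{\m{C}}(\one,A)=1$, and \textit{separable} if $m_A$ has a section in ${}_A\m{C}_A$. It is \textit{condensable} if it is connected, separable and commutative. A condensable algebra is \textit{Lagrangian} if its category $\m{C}_A^{loc}$ of local modules is equivalent to $\mathrm{Vec}$. A non-zero algebra is \textit{indecomposable} if it is not the direct sum of two non-zero two-sided ideals.
\end{definition}

If $A$ is commutative, we give each $U\in\m{C}_A$ the left action $\rho_U\circ\beta_{A,U}$. In this way $\m{C}_A$ is a full monoidal subcategory of $({}_A\m{C}_A,\otimes_A)$. The next lemma is well known.

\begin{lemma}\label{semisimple}
If $A$ and $B$ are separable, then ${}_A\m{C}_B$ is finite semisimple. If $A$ is connected and separable, then its only left ideals are $0$ and $A$.
\end{lemma}

\begin{proof}
Free bimodules are projective because $\m{C}$ is semisimple. By separability, every bimodule $P=A\otimes_AP\otimes_BB$ is a summand of the free bimodule $A\otimes P\otimes B$. So all bimodules are projective, and each simple one is a summand of $A\otimes X\otimes B$ for one of the finitely many simple $X\in\m{C}$. For the second claim, take $B=\one$. The left module $A$ is semisimple and its endomorphism space is $\Hom_{\m{C}}(\one,A)=\mathbb{C}$, so it is simple.
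\end{proof}

\subsection{Dimensions and projective covers}\label{sec:dim}

Write $d(X)=\fpdim(X)$ for $X\in\m{C}$. The function $d$ is additive, multiplicative, and positive on non-zero objects. For a module, $d$ refers to the underlying object of $\m{C}$.

Let $D$ be any algebra in $\m{C}$. Then $\m{C}_D$ is a finite abelian category whose projective objects are the summands of the free modules $X\otimes D$. In particular, the exact functors $X\otimes-$ preserve projectives. As in any finite abelian category, each $N\in\m{C}_D$ has a \textit{projective cover} $P(N)\to N$: an epimorphism from a projective module no proper submodule of which maps onto $N$. Projective covers commute with direct sums, and any epimorphism $Q\to N$ with $Q$ projective factors through a split epimorphism $Q\to P(N)$. Hence
\begin{equation}\label{cover}
d(P(N))\leqslant d(Q),\quad\text{with equality only if $Q\to N$ is a projective cover.}
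\end{equation}

The following standard facts are used only for Theorem~\ref{main}(3).
\begin{enumerate}
\item[(F1)] If $\m{C}$ is non-degenerate and $A$ is Lagrangian, then $\m{C}_A$ is a fusion category and $\fpdim(\m{C}_A)^2=\fpdim(\m{C})$ \cite[Lemma 3.11, Corollary 3.32]{DMNO13}.
\item[(F2)] If $\m{N}$ is an indecomposable finite semisimple module category over a fusion category $\m{S}$, then $\Fun_{\m{S}}(\m{N},\m{N})$ is a fusion category with the same Frobenius--Perron dimension as $\m{S}$ \cite[Theorem 2.18, Corollary 8.14]{ENO05}.
\item[(F3)] A fully faithful tensor functor between fusion categories of equal Frobenius--Perron dimension is an equivalence \cite[Proposition 6.3.3]{EGNO15}.
\end{enumerate}

\subsection{Closed fusion bimodules}

We write the half-braiding of an object $X$ of a Drinfeld center in the direction $-\otimes X\to X\otimes-$. Let $\overline{\m{C}}$ denote $\m{C}$ with the reversed braiding.

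\begin{definition}[\cite{KZ18}]
A \textit{fusion $\m{C}$-$\m{C}$ bimodule} is a fusion category $\m{E}$ with a braided tensor functor $\overline{\m{C}}\boxtimes\m{C}\to Z(\m{E})$. It is \textit{closed} if this functor is an equivalence. An \textit{equivalence} of fusion bimodules is a tensor equivalence that intertwines these functors up to monoidal isomorphism.
\end{definition}

The functor to $Z(\m{E})$ is determined by its restrictions to the two factors. These are two tensor functors $\m{C}\to\m{E}$ equipped with half-braidings, which we call the left and right actions.

\begin{example}\label{regular}
In the bimodule $\m{C}$, both actions are the identity functor. The half-braiding $Y\otimes X\to X\otimes Y$ of $X$ is $\beta_{X,Y}^{-1}$ for the left action and $\beta_{Y,X}$ for the right action. This bimodule is closed when $\m{C}$ is non-degenerate \cite[Proposition 8.20.12]{EGNO15}.
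\end{example}

\section{Fiber products and closed defects}

\subsection{Condensable algebra structure on subalgebras}\label{sec:sub}

In this subsection, we show that every subalgebra of a condensable algebra is condensable and deduce the first two parts of Theorem~\ref{main}. For a right $D$-module $N$ and a subobject $J\subset D$, let $NJ$ be the image of $N\otimes J$ under the action.

\begin{lemma}\label{nakayama}
Let $D$ be a connected algebra in a fusion category, and let $J\neq D$ be a right ideal. If $N$ is a right $D$-module with $NJ=N$, then $N=0$.
\end{lemma}

\begin{proof}
Put $S=D/J$ and $p(X)=d(P(X\otimes S))$. The function $p$ is additive. Since the projective module $X\otimes P(Y\otimes S)$ maps onto $X\otimes Y\otimes S$, we have
$$
p(X\otimes Y)\leqslant d(X)\,p(Y).
$$
The module $D$ is indecomposable, because $\End_{\m{C}_D}(D)=\Hom_{\m{C}}(\one,D)=\mathbb{C}$. So it is the projective cover of $S$, and $p(\one)=d(D)$.

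Choose a simple object $Y$ for which $c=p(Y)/d(Y)$ is smallest. The additive function $q=p-c\,d$ is then non-negative, and
$$
q(Y^*\otimes Y)\leqslant d(Y^*)\,q(Y)=0.
$$
As $\one$ is a summand of $Y^*\otimes Y$, we get $q(\one)=0$, that is, $c=d(D)$. Thus $p(X)\geqslant d(X\otimes D)$ for every $X$. By \eqref{cover}, the map $X\otimes D\to X\otimes S$ is a projective cover for every $X$.

Take for $X$ the underlying object of $N$, and let $K\subset N\otimes D$ be the kernel of the module map $\rho_N$. The equality $NJ=N$ says that $K+(N\otimes J)=N\otimes D$, so $K$ maps onto $N\otimes S$. Hence $K=N\otimes D$ and $N=0$.
\end{proof}

\begin{proposition}\label{subalgebra}
Let $\iota:D\to A$ be a subalgebra of a condensable algebra. Then there is a $D$-$D$ bimodule map $r:A\to D$ with $r\circ\iota=\id_D$, and $D$ is condensable.
\end{proposition}

\begin{proof}
The algebra $D$ is connected and commutative because $A$ is. Choose $\varepsilon:A\to\one$ with $\varepsilon\circ u_A=\id$. The pairing $\varepsilon\circ m_A\circ(\id\otimes\iota):A\otimes D\to\one$ defines a morphism
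$$
\varphi:A\to D^*.
$$
By associativity, $\varphi$ is right $D$-linear, where $D^*$ is the dual of the left module $D$. So $J=\ker(\varphi\circ\iota)$ is a right ideal of $D$, and it does not contain the unit. By Lemma~\ref{nakayama}, $AJ\neq A$. But $AJ$ is a left ideal of $A$ containing $J$, so $J=0$ by Lemma~\ref{semisimple}. Since $D$ and $D^*$ have the same length in $\m{C}$, the map $\varphi\circ\iota$ is invertible. Then $r=(\varphi\circ\iota)^{-1}\circ\varphi$ is a right $D$-linear retraction. It is also left $D$-linear, because by commutativity the left actions of $D$ on $A$ and on $D$ are the right actions composed with the braiding.

By Lemma~\ref{semisimple}, the projection $\pi:A\otimes A\to A\otimes_DA$ has a section $s$ in ${}_A\m{C}_A$. Consider the $D$-$D$ bimodule map
$$
\delta:\ D=D\otimes_DD\xrightarrow{\ \iota\otimes_D\iota\ }A\otimes_DA\xrightarrow{\ s\ }A\otimes A\xrightarrow{\ r\otimes r\ }D\otimes D.
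$$
Since $m_D\circ(r\otimes r)=(r\otimes_Dr)\circ\pi$, we have $m_D\circ\delta=(r\otimes_Dr)\circ(\iota\otimes_D\iota)=\id_D$. So $D$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The kernel of $f_B$ is an ideal of $B$, and it is proper because $M\neq0$. So $f_B$ is a monomorphism by Lemma~\ref{semisimple}. Its pullback $A\times_MB\to A$ is then a monomorphism of algebras, and Proposition~\ref{subalgebra} applies.
\end{proof}

Now let $\iota_A:D\to A$ and $\iota_B:D\to B$ be a common subalgebra. The algebra $M=A\otimes_DB$ in Theorem~\ref{main} is by definition a quotient of the algebra $A\otimes B$, whose multiplication is $(m_A\otimes m_B)\circ(\id\otimes\beta_{A,B}^{-1}\otimes\id)$ \cite[Lemma 4.5]{DKR15}. The maps $f_A$ and $f_B$ are induced by $\id\otimes u_B$ and $u_A\otimes\id$. Given the retractions, we compare summands as in \cite[Proposition 4.9]{LZ26}.

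\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Proposition~\ref{subalgebra}, $A=D\oplus A'$ and $B=D\oplus B'$ as $D$-$D$ bimodules. Therefore
$$
M=D\oplus A'\oplus B'\oplus(A'\otimes_DB'),
$$
and $f_A$ and $f_B$ are the inclusions of $D\oplus A'$ and $D\oplus B'$. Their fiber product is $D$.
\end{proof}

\begin{remark}
This subsection uses neither non-degeneracy nor characteristic zero. Parts (1) and (2) thus hold in every braided fusion category over an algebraically closed field. The finiteness of the set of simple objects is used to choose $Y$ in Lemma~\ref{nakayama}. The Delannoy category, which is semisimple with infinitely many simple objects, does contain non-\'etale subalgebras of \'etale algebras \cite[Example 3.4]{ES25}.
\end{remark}

\subsection{From common subalgebras to closed defects}\label{sec:defect}

In this subsection, we assume the hypotheses of Theorem~\ref{main}(3) and put
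$$
\m{E}=\Fun_{\m{C}_A|\m{C}_B}(\m{C}_M,\m{C}_M).
$$
We first spell out the structures that occur in the statement.

Composing the right $A$-action with $\beta_{A,P}$ turns a right $A\otimes B$-module $P$ into an $A$-$B$ bimodule. This identifies $\m{C}_{A\otimes B}$ with ${}_A\m{C}_B$. It identifies $\m{C}_M$ with the full subcategory of bimodules on which the two actions of $D$ agree:
$$
\lambda_P\circ(\iota_A\otimes\id)=\rho_P\circ(\id\otimes\iota_B)\circ\beta_{D,P}.
$$
This condition passes to subquotients. By the hexagon axiom, it also passes to $U\otimes_AP$ and $P\otimes_BV$ for $U\in\m{C}_A$ and $V\in\m{C}_B$. These two products are the actions of $\m{C}_A$ and $\m{C}_B$ on $\m{C}_M$.

For $X\in\m{C}$, the free modules act by the functors
$$
L_X(P)=(X\otimes A)\otimes_AP=X\otimes P,\qquad R_X(P)=P\otimes_B(B\otimes X)=P\otimes X.
$$
Here $A$ acts on $X\otimes P$ through $\beta_{A,X}$, and $B$ acts on $P\otimes X$ through $\beta_{B,X}^{-1}$. Both functors belong to $\m{E}$. The right module structure of $L_X$ and the left module structure of $R_X$ are identities. The other two,
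\begin{equation}\label{structure}
U\otimes_A(X\otimes P)\to X\otimes(U\otimes_AP),\qquad (P\otimes_BV)\otimes X\to(P\otimes X)\otimes_BV,
\end{equation}
are induced by $\beta_{U,X}$ and $\beta_{V,X}$. By naturality and the hexagon axiom,
\begin{equation}\label{sigma}
\beta_{P,X}:P\otimes X\to X\otimes P
\end{equation}
is a morphism of $A$-$B$ bimodules and defines an isomorphism $R_X\simeq L_X$ in $\m{E}$.

The left and right actions of $\m{C}$ on $\m{E}$ are $L$ and $R$. For $F\in\m{E}$, the half-braidings $FL_X\to L_XF$ and $FR_X\to R_XF$ are the left and right module structures of $F$. The monoidal structures are the identity $L_XL_Y=L_{X\otimes Y}$ and the half-braiding $\id\otimes\beta_{Y,X}:R_XR_Y\to R_YR_X=R_{X\otimes Y}$.

\begin{lemma}\label{dimension}
$\m{E}$ is a fusion category, and $\fpdim(\m{E})=\fpdim(\m{C})$.
\end{lemma}

\begin{proof}
The category $\m{C}_M$ is closed under subquotients in ${}_A\m{C}_B$, so it is finite semisimple by Lemma~\ref{semisimple}. Suppose that $\m{C}_M=\m{N}_1\oplus\m{N}_2$ as a bimodule category, and write $M=M_1\oplus M_2$ accordingly. Each $\m{N}_i$ is stable under all $X\otimes-$, so each $M_i$ is a two-sided ideal. Hence one of them vanishes, say $M_2$. Then $\m{N}_1$ contains all free modules, so $\m{N}_2=0$.

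Thus $\m{C}_M$ is an indecomposable module category over $\m{C}_A\boxtimes\m{C}_B^{\mathrm{rev}}$, where $\mathrm{rev}$ reverses the tensor product. By (F2) and (F1), $\m{E}$ is a fusion category of dimension $\fpdim(\m{C}_A)\fpdim(\m{C}_B)=\fpdim(\m{C})$.
\end{proof}

\begin{proposition}\label{equivalence}
The tensor functor $L:\m{C}\to\m{E}$ is an equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{dimension} and (F3), it suffices to show that $L$ is fully faithful. By rigidity and semisimplicity, this reduces to the bijectivity of $\Hom_{\m{C}}(X,\one)\to\Hom_{\m{E}}(L_X,\id)$ for simple $X$. For $X=\one$ both sides are $\mathbb{C}$. It remains to show that if $X$ is simple and $\eta:L_X\to\id$ is a non-zero morphism in $\m{E}$, then $X\simeq\one$.

Choose $P$ such that $\eta_P:X\otimes P\to P$ is non-zero, and let $Y\in\m{C}$. We compute $\eta_{Y\otimes P}$ in two ways. Compatibility of $\eta$ with the left action of $Y\otimes A$ gives, by \eqref{structure},
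$$
\eta_{Y\otimes P}=(\id_Y\otimes\eta_P)\circ(\beta_{Y,X}^{-1}\otimes\id_P).
$$
Compatibility with the right action of $B\otimes Y$ gives $\eta_{P\otimes Y}=\eta_P\otimes\id_Y$. By naturality of $\eta$ with respect to \eqref{sigma},
$$
\eta_{Y\otimes P}=\beta_{P,Y}\circ(\eta_P\otimes\id_Y)\circ(\id_X\otimes\beta_{P,Y}^{-1})=(\id_Y\otimes\eta_P)\circ(\beta_{X,Y}\otimes\id_P).
$$
Let $\hat\eta:X\to P\otimes P^*$ correspond to $\eta_P$ under duality. The two formulas give
$$
(\id_Y\otimes\hat\eta)\circ\beta_{Y,X}^{-1}=(\id_Y\otimes\hat\eta)\circ\beta_{X,Y}.
$$
Since $X$ is simple and $\hat\eta\neq0$, the map $\id_Y\otimes\hat\eta$ is a monomorphism. So $X$ is transparent, and $X\simeq\one$ by non-degeneracy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
We check that the equivalence $L$ matches the two actions with those of Example~\ref{regular}. The isomorphism $R\simeq L$ of \eqref{sigma} is monoidal, because the hexagon axioms give
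$$
\beta_{P,X\otimes Y}\circ(\id_P\otimes\beta_{Y,X})=(\id_X\otimes\beta_{P,Y})\circ\beta_{P\otimes Y,X}.
$$
So both actions correspond under $L$ to the identity functor of $\m{C}$.

By Proposition~\ref{equivalence}, it is enough to evaluate the half-braidings at $F=L_Y$. For the left action, the half-braiding $L_YL_X\to L_XL_Y$ is $\beta_{X,Y}^{-1}\otimes\id_P$ by \eqref{structure}. For the right action, the half-braiding $L_YR_X\to R_XL_Y$ is the identity of $Y\otimes P\otimes X$. Under $R_X\simeq L_X$ it becomes
$$
\beta_{Y\otimes P,X}\circ(\id_Y\otimes\beta_{P,X}^{-1})=\beta_{Y,X}\otimes\id_P.
$$
These are the half-braidings of Example~\ref{regular}. Hence $L$ is an equivalence of fusion $\m{C}$-$\m{C}$ bimodules, and $\m{E}$ is closed because $\m{C}$ is.
\end{proof}

\end{document}
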